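# Spontaneous growth of spinor fields without singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a theory in which classical spinors grow spontaneously inside neutron stars while their field equation stays regular. The original theory of spontaneous spinorization is singular on a surface inside every star that spinorizes. The known regular alternative has only been found to support clouds that do not gravitate. We first show that the singularity is unavoidable for one Dirac spinor with the usual vacuum Lagrangian and a coupling to the trace of the stress-energy tensor. We then remove it by coupling matter to a pairing bilinear of two Dirac spinors. We prove that a relativistic star has an exponentially growing mode whenever the coupling exceeds a critical value, and that nonlinear terms limit the growth. We also prove that regular spinorized stars exist with full backreaction. At strong coupling, their mass exceeds that of the general relativistic star of equal central density by a factor that can be made arbitrarily large.

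## I. INTRODUCTION

Neutron stars (NSs) can reveal gravitational fields that stay hidden in the Solar System. The standard example is *spontaneous scalarization* [1,2], where a conformal coupling to matter makes a scalar tachyonic in dense stars. The scalar grows until nonlinear terms halt it, and the resulting star can differ from its counterpart in general relativity (GR) by an amount of order unity.

Ramazanoğlu [3] extended this idea to classical Dirac spinors and named it *spontaneous spinorization*. He found growing plane waves in a nearly uniform medium and derived the structure equations of a spinorized star. He also observed that the spinor equation diverges on a surface inside every such star. No star was constructed, and whether the growth is quenched was left open.

Minamitsuji [4] avoided the divergence with a spinor that is massless in vacuum and has a $\gamma^5$ in its kinetic term. He obtained static solutions of the linearized equation on constant density stars. Their stress-energy tensor vanishes at leading order, and he concluded that spinorization is a "stealth" process with no observable effect. Meanwhile, vector versions of the mechanism were found to suffer from ghost and gradient instabilities [5–7], which prompted the suggestion of a general no-go theorem for fields other than scalars [5].

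In this study we show that spinors can grow without a singularity and with large gravitational effects. We establish four results.

1. The singularity of [3] cannot be removed within a natural class of theories of one Dirac spinor.
2. There is a theory of two Dirac spinors, of any mass $m\ge0$, whose spinor equation has the standard principal part and finite coefficients for all field values. An exact inequality limits the growth of its spinor norm.
3. In this theory, GR stars with $\rho>3p$ have growing modes above a critical coupling. For $m=0$ we also prove mode stability at weak coupling.
4. Regular spinorized stars exist, and their deviation from GR can be arbitrarily large.

To our knowledge, no backreacting spinorized star has been obtained before in any theory of this kind. As in [3,4], our spinors are classical fields with commuting components. We do not prove that the spinorized stars are dynamically stable.

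Sec. II reviews the singularity and explains why it occurs. Sec. III introduces the theory. Sec. IV treats the instability of NSs and constructs the spinorized stars. Sec. V discusses the results and their limits. Supporting calculations are in the appendices.

## II. OVERVIEW OF SPINORIZATION AND ITS SINGULARITY

We use $G=c=1$, the signature $(-,+,+,+)$, and the frame matrices $\sigma^a=(1,\vec\sigma)$ and $\bar\sigma^a=(1,-\vec\sigma)$. Matter couples to the Jordan frame metric $\tilde g=A^2g$, and tildes denote quantities in that frame. A change of $A$ changes the matter action by

$$\delta S_m=\int dV\,T\,\delta\ln A,\qquad T=A^4\tilde T,\tag{1}$$

where $dV=\sqrt{-g}\,d^4x$ and $\tilde T$ is the trace of the stress-energy tensor.

In [3], $\ln A$ is proportional to the Dirac kinetic term with a $\gamma^5$ inserted. Around $\psi=0$, this multiplies the kinetic terms of the two chiralities by $1\pm\zeta$, where $\zeta\propto T$. In a uniform medium,

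$$E^2=\vec k^{\,2}+\frac{m^2}{1-\zeta^2}.\tag{2}$$

Growth requires $|\zeta|>1$, while $\zeta=0$ outside the star. One kinetic term must therefore vanish in between.

This is not an accident of the chosen coupling. Write a Dirac spinor as two left-handed spinors, $\chi_1=\psi_L$ and $\chi_2=i\sigma^2\psi_R^*$. Consider any real, locally Lorentz invariant quadratic Lagrangian that has at most one derivative and depends on matter only through $T$. Up to a divergence it is

$$\mathcal L=\mathrm{Re}\big[i\chi^\dagger K\bar\sigma^\nu\nabla_\nu\chi+\mathfrak m\det(\chi_1,\chi_2)\big]+(\nabla_\nu T)\,\chi^\dagger C\bar\sigma^\nu\chi .\tag{3}$$

Here $K(T)$ and $C(T)$ are smooth Hermitian $2\times2$ matrices acting on the labels $1,2$, and $\mathfrak m(T)$ is complex. There is only one mass term because the invariant product of commuting spinors is antisymmetric.

Charge conjugation reverses the sign of the kinetic term of a commuting spinor. The usual Dirac Lagrangian thus has $K=\mathrm{diag}(1,-1)$, and the theory of [3] has $\det K=\zeta^2-1$.

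Suppose that $K(0)=\mathrm{diag}(1,-1)$, and that $\det K\neq0$ on a compact interval containing zero and all values of $T$. On this interval we can solve

$$K\frac{dU}{dT}=\Big(iC-\frac12\frac{dK}{dT}\Big)U,\qquad U(0)=1 .\tag{4}$$

Differentiation shows that $U^\dagger KU$ is constant. Substituting $\chi=U(T)\chi'$ in Eq. (3) replaces $K$ by $K(0)$, cancels the $\nabla T$ term, and multiplies $\mathfrak m$ by $\det U$.

The result is the usual Dirac Lagrangian with a variable complex mass, and it conserves the positive Dirac norm. Both $U$ and $U^{-1}$ are bounded, so the norm of $\chi$ is bounded for all time. Hence *in the class (3), a Dirac spinor with the usual vacuum Lagrangian can grow only if its kinetic matrix degenerates.*

The other nondegenerate possibility is a definite $K(0)$. Any mass term is then tachyonic, so it must vanish in vacuum. This is the case studied in [4]. A regular theory with a massive vacuum needs more fields.

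## III. SPONTANEOUS SPINORIZATION OF A DOUBLET

### A. Tachyonic doublet in flat spacetime

Spherically symmetric Dirac configurations are already built from two spinors [3,8], and two are enough for our purpose. We collect their right-handed parts as the columns of a $2\times2$ matrix $\Psi_R$, and their left-handed parts in $\Psi_L$. The standard Lagrangian is

$$\mathcal L_\Psi=\mathrm{Re}\,\mathrm{tr}\big[i\Psi_R^\dagger\sigma^\nu\nabla_\nu\Psi_R+i\Psi_L^\dagger\bar\sigma^\nu\nabla_\nu\Psi_L-2m\Psi_R^\dagger\Psi_L\big].\tag{5}$$

Lorentz transformations act from the left with unit determinant, so

$$Z=2(\det\Psi_R+\det\Psi_L)\tag{6}$$

is a complex scalar. It is also invariant under the $SU(2)$ that mixes the two spinors from the right. It is not invariant under their common phase, so a coupling to $Z$ breaks the conservation of the Dirac norm.

Define $X^c=\sigma^2X^*\sigma^2$. This operation is antilinear and multiplicative, and it satisfies

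$$X^{cc}=X,\qquad \vec\sigma^{\,c}=-\vec\sigma,\qquad \delta\det X^\dagger=\mathrm{tr}(\delta X^\dagger X^c).$$

Adding $\mu\,\mathrm{Re}\,Z$ to Eq. (5), with $\mu$ real, gives the equations of motion (EOMs)

$$i\sigma^\nu\nabla_\nu\Psi_R=m\Psi_L-\mu\Psi_R^c,\qquad i\bar\sigma^\nu\nabla_\nu\Psi_L=m\Psi_R-\mu\Psi_L^c .\tag{7}$$

The change of variables

$$\xi=\Psi_L+\Psi_R^c,\qquad \eta=\Psi_R-\Psi_L^c\tag{8}$$

is invertible, with $2\Psi_R=\xi^c+\eta$ and $2\Psi_L=\xi-\eta^c$. Since $(i\sigma^\nu\nabla_\nu X)^c=-i\bar\sigma^\nu\nabla_\nu X^c$, it turns Eq. (7) into

$$i\bar\sigma^\nu\nabla_\nu\xi=(m+\mu)\eta,\qquad i\sigma^\nu\nabla_\nu\eta=(m-\mu)\xi .\tag{9}$$

For constant $\mu$ in flat spacetime,

$$E^2=\vec k^{\,2}+m^2-\mu^2 .\tag{10}$$

The squared mass now changes sign by passing through zero, whereas in Eq. (2) it passes through infinity.

Each column of Eq. (9) is the Dirac equation with mass $m+\mu\gamma^5$ studied by Bender, Jones and Rivers [9]. For $m=0$ it is the tachyonic equation of [10]. Obtaining a real Lagrangian by doubling the fields is an idea that goes back to Bateman [11]. What matters here is that the doubled system consists of two ordinary Dirac spinors.

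### B. Spinorization through conformal scaling of the metric

Our theory is

$$S=\int dV\Big[\frac{R}{16\pi}+\mathcal L_\Psi\Big]+S_m[\text{matter},A^2g],\tag{11}$$

$$\ln A=-\frac{\epsilon\,\mathrm{Re}\,Z}{\sqrt{Z_0^2+|Z|^2}},\qquad \beta\equiv\frac{\epsilon}{Z_0},\tag{12}$$

with $\epsilon,Z_0>0$. The constant $\beta$ is the coupling at small amplitude, and $\epsilon$ is the level at which $|\ln A|$ saturates. A saturating conformal factor was used for scalars in [12].

By Eq. (1), the spinor EOM is Eq. (7) with

$$\mu=2T\,\frac{\partial\ln A}{\partial\bar Z},\qquad |\mu|\le\beta|T| .\tag{13}$$

This $\mu$ is complex in general. It contains no derivatives of the spinor and is finite for all field values. For fluid matter, the spinor equation therefore has the standard principal part, with the light cone of $g$ as its characteristic cone.

Every GR solution solves the theory with $\Psi=0$. The spinor enters the other field equations quadratically, so small spinor perturbations decouple. They obey Eq. (9) with the real coefficient $\mu=-\beta T$.

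### C. Regularization of the instability

The Dirac current is $j^\nu=\mathrm{tr}(\Psi_R^\dagger\sigma^\nu\Psi_R+\Psi_L^\dagger\bar\sigma^\nu\Psi_L)$. Its flux $Q$ through a Cauchy surface is the squared $L^2$ norm of the doublet. Eqs. (7), (12) and (13) give

$$\nabla_\nu j^\nu=2\,\mathrm{Im}(\bar\mu Z)=-\frac{2\epsilon T\,\mathrm{Im}\,Z}{\sqrt{Z_0^2+|Z|^2}} .\tag{14}$$

At small amplitude the source is quadratic in the spinor, which permits exponential growth. At large amplitude it saturates. For any solution of the full theory with no flux at spatial infinity, integration between two Cauchy surfaces yields

$$|Q_2-Q_1|\le2\epsilon\int dV\,|T| .\tag{15}$$

No symmetry or linearization has been assumed. *As long as the integral of $|T|$ per unit time stays bounded, $Q$ grows at most linearly in time.* In this sense the exponential instability is regularized.

## IV. SPONTANEOUS SPINORIZATION OF NEUTRON STARS

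### A. Static spinors and the critical coupling

We describe the fluid by its logarithmic enthalpy $H$, defined by $d\tilde p=(\tilde\rho+\tilde p)\,dH$ and $H=0$ at the surface. We assume that $\tilde\rho(H)$ is nondecreasing, continuous for $H\ge0$, and smooth for $H>0$.

We fix a central value $H_c$ whose GR star has a finite radius $r_0$ and mass $M_0$. As in [3], we leave aside stars in which the trace changes sign, and assume

$$\tilde\tau\equiv\tilde\rho-3\tilde p>0\qquad\text{for }0<H\le H_c .$$

The static metric is

$$ds^2=-N^2dt^2+d\ell^2+r^2d\Omega^2,\qquad \dot r=w=\sqrt{1-2\mathcal M(r)/r},\tag{16}$$

where a dot denotes $d/d\ell$. We use the singlet form [8]

$$\Psi_{R,L}=\frac{f\pm ih\,\sigma^r}{2r\sqrt N},\qquad f=\sqrt I\cos\vartheta,\quad h=\sqrt I\sin\vartheta,\tag{17}$$

with real radial functions $f,h$ and $\sigma^r=\hat r\cdot\vec\sigma$. Then $Z=I/(r^2N)$ is positive, so it behaves like the square of a scalar field. Eq. (13) gives a real $\mu\ge0$.

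Appendix A shows that the spinor EOM is

$$\dot f=\frac fr-(m+\mu)h,\qquad \dot h=-\frac hr+(\mu-m)f,\tag{18}$$

and that the density and the radial and tangential pressures of the cloud are

$$\rho_\Psi=\mu Z,\qquad p_\parallel=-Z\Big(\frac{\sin2\vartheta}{r}+m\cos2\vartheta\Big),\qquad p_\perp=Z\Big(\frac{\sin2\vartheta}{2r}-\mu\Big).\tag{19}$$

The density is positive inside the star, so this cloud is not a stealth configuration. The full set of field equations is

$$\begin{aligned}
d\mathcal M/dr&=4\pi r^2(A^4\tilde\rho+\mu Z),\\
w\dot N/N&=\mathcal M/r^2+4\pi r(A^4\tilde p+p_\parallel),\\
\dot\vartheta&=\mu-m\cos2\vartheta-\sin2\vartheta/r,\\
\dot Z/Z&=2(\cos2\vartheta-w)/r-2m\sin2\vartheta-\dot N/N,\\
\dot H&=-\dot N/N-\dot A/A .
\end{aligned}\tag{20}$$

Regularity at the center requires $\mathcal M(0)=\vartheta(0)=0$. We integrate outward to the surface $r_s$.

Outside the star $\mu=0$, so $\mathcal M$ is a constant $M$ and the equation for $\vartheta$ closes. It has exactly one solution, $\vartheta_{\rm ext}$, that stays in $[\pi/4,\pi/2]$ for all $r\ge r_s$:

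- For $m=0$ it is $\vartheta_{\rm ext}=\pi/2$. All other solutions starting in this interval tend to zero.
- For $m>0$, $\dot\vartheta$ is negative at $\pi/4$ and positive at $\pi/2$. Inward integration never leaves the interval, so a solution exists by compactness. It is unique because $\partial\dot\vartheta/\partial\vartheta\ge2\min(m,1/r)$ there, which would make two such solutions separate without bound.

Uniqueness and compactness also imply that $\vartheta_{\rm ext}(r_s)$ is continuous in $r_s$ and $M$.

Along this solution, $\ddot\vartheta=(\partial\dot\vartheta/\partial\vartheta)\dot\vartheta+w\sin2\vartheta/r^2$. A positive $\dot\vartheta$ could never decrease, and $\vartheta$ would leave the interval. Hence $\dot\vartheta\le0$, which means $\sin2\vartheta\ge mr|\cos2\vartheta|$. It follows that

$$\dot I/I=2\cos2\vartheta/r-2m\sin2\vartheta\le-2m .$$

For $m=0$ we have $\dot I/I=-2/r$. The cloud decays in both cases.

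The exterior lapse obeys $(N/w)^{\cdot}=4\pi I\dot\vartheta/(rw^2)$. The factor $I/(rw^2)$ decreases, and $\vartheta$ falls by at most $\pi/4$. Thus $N/w$ remains positive and tends to a positive constant, provided that

$$\pi^2rZ<w\quad\text{at }r=r_s .\tag{21}$$

We set this constant to one by rescaling $t$. For $m=0$, $\dot\vartheta$ vanishes, so Eq. (21) is not needed and the exterior metric $g$ is exactly Schwarzschild. In all cases $A-1=O(r^{-4})$, and $M$ is the total mass in both frames.

An interior solution therefore extends to an asymptotically flat star if Eq. (21) holds where required and

$$\Theta\equiv\vartheta(r_s)-\vartheta_{\rm ext}(r_s)=0 .\tag{22}$$

Two properties of the $\vartheta$ equation will be used repeatedly.

**(a)** If $\mu r<1$ throughout the star, then $\Theta<0$. Indeed, $\dot\vartheta=\mu+1/r>0$ at $\vartheta=-\pi/4$ and $\dot\vartheta=\mu-1/r<0$ at $\vartheta=\pi/4$, so $|\vartheta|<\pi/4$.

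**(b)** On a fixed background, $\Theta>0$ if $\mu\ge0$ everywhere and $\mu$ is large enough on a fixed shell. The values $-\pi/4$ and $3\pi/4$ can only be crossed upward, and $\dot\vartheta\ge\mu-m-1/r$ carries $\vartheta$ past $3\pi/4$ within the shell.

Now consider an infinitesimal cloud on the GR star, for which $\mu=\beta\tilde\tau$. Differentiating the $\vartheta$ equation with respect to $\beta$ gives

$$\frac{\partial\Theta}{\partial\beta}=\frac1{I(r_0)}\int_{\rm star}\tilde\tau\,I\,d\ell>0 .\tag{23}$$

By (a) and (b), $\Theta$ has a unique zero. We call it the *critical coupling* $\beta_c$.

Property (a) gives $\beta_c\ge1/\max(r\tilde\tau)$. We also have $\beta_c>m/\max\tilde\tau$, since $\mu\le m$ implies $\vartheta\le0$. Dilute stars thus have much larger critical couplings than NSs.

### B. Growing modes

We next study time-dependent perturbations of the GR star, without a plane wave approximation. Decompose each column of $\xi$ and $\eta$ into spinor harmonics of angular momentum $j$, and let $dx=d\ell/N$. For time dependence $e^{-i\omega t}$, Eq. (9) becomes (Appendix A)

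$$(\omega+D)\xi=a\eta,\qquad(\omega-D)\eta=b\xi,\qquad D=\begin{pmatrix}0&\partial_x+W\\-\partial_x+W&0\end{pmatrix}.\tag{24}$$

Here $\xi$ and $\eta$ are pairs of radial functions in $L^2(dx)$, and

$$a=N(m+\mu),\qquad b=N(m-\mu),\qquad W=(j+\tfrac12)N/r .$$

The operator $D$ differs from the free radial Dirac operator by a bounded term, so it is self-adjoint [13]. Its kernel is trivial, because neither of $\exp(\pm\int W dx)$ is square integrable. Since $a$ and $b$ are bounded, the linear initial value problem is well posed in $L^2$, with growth rate at most $\max N\mu$.

We use a Birman–Schwinger argument with $j=1/2$. For $\lambda>0$ define

$$Y_\lambda=(D+i\lambda)^{-1}a^{1/2},\qquad B_\lambda=-Y_\lambda^\dagger\,b\,Y_\lambda .\tag{25}$$

If $B_\lambda\phi=\phi$ with $\phi\ne0$, then $\xi=Y_\lambda\phi$ and $\eta=-(D-i\lambda)^{-1}b\xi$ satisfy $a^{1/2}\eta=\phi$. They therefore solve Eq. (24) with $\omega=i\lambda$, and grow as $e^{\lambda t}$.

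The operator $B_\lambda$ is bounded, self-adjoint and norm continuous in $\lambda$, and it tends to zero as $\lambda\to\infty$. It is the sum of $-Y_\lambda^\dagger NmY_\lambda\le0$ and $Y_\lambda^\dagger N\mu Y_\lambda$. The latter is compact by Rellich's theorem, since $\mu$ is bounded and has compact support. The positive spectrum of $B_\lambda$ thus consists of eigenvalues. If the top of the spectrum exceeds one for some $\lambda$, it equals one for a larger $\lambda$, and a growing mode exists.

Take a real function $f\in H^1$ with $f(0)=0$. Set $\xi_0=(f,0)$ and $\phi=a^{-1/2}D\xi_0$, and assume $\phi\in L^2$. Where $a=0$ we require $D\xi_0=0$ and put $\phi=0$. Because $D$ has no kernel, the spectral theorem gives

$$Y_\lambda\phi=(D+i\lambda)^{-1}D\xi_0\to\xi_0\qquad\text{as }\lambda\to0 .$$

Consequently $\|\phi\|^2-\langle\phi,B_\lambda\phi\rangle$ tends to

$$q[f]=\int\Big[\frac{(\dot f-f/r)^2}{m+\mu}+(m-\mu)f^2\Big]d\ell .\tag{26}$$

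Any $f$ with $q[f]<0$ implies a growing mode.

Let $(f,h)$ be the static solution at the critical coupling, and write $\mu_c=\beta_c\tilde\tau$. For $\beta\ge\beta_c$, Eq. (18) gives

$$q[f]=\int\Big[\frac{(m+\mu_c)^2}{m+\mu}h^2+(m-\mu)f^2\Big]d\ell .\tag{27}$$

At $\beta=\beta_c$ the integrand is $-(fh)^{\cdot}$, so $q=0$. The integral decreases strictly with $\beta$. Hence *for every $m\ge0$ and every $\beta>\beta_c$, the GR star has a normalizable, exponentially growing spinor mode.*

There is also a simple explicit criterion. Suppose $\mu\ge\mu_0$ for $\ell\le\ell_0$. Take $f=\sin(\pi\ell/\ell_0)$ there and $f=0$ elsewhere. Integration by parts gives

$$\int(\dot f-f/r)^2d\ell=\int\big[\dot f^2+(1-w)f^2/r^2\big]d\ell ,$$

and $1-w\le2\mathcal M/r\le8\pi\tilde\rho_cr^2/3$, where $\tilde\rho_c$ is the central density. The star is therefore unstable if

$$\mu_0^2>m^2+\frac{\pi^2}{\ell_0^2}+\frac{8\pi}{3}\tilde\rho_c .\tag{28}$$

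This is the criterion suggested by Eq. (10), with finite size and curvature included.

For $m=0$ we can prove stability at weak coupling by adapting an argument of Klaus and Shaw [14] for the Zakharov–Shabat equation. Let $\tilde\tau$, extended by zero outside the star, be Lipschitz in $r$. Suppose that

$$N(1/r+\mu)\ \text{ and }\ N(1/r-\mu)\quad\text{are positive and nonincreasing in }r.\tag{29}$$

This holds for small $\beta$ if the star has no light ring, that is, if $d(N/r)/dr<0$ everywhere. It implies that $W\pm N\mu$ are positive and nonincreasing for every $j$.

Assume that Eq. (24) has a normalizable solution with $\mathrm{Im}\,\omega>0$. The combinations $u=\xi\mp i\sigma^3\eta$, with $\sigma^3$ acting on the radial pair, obey $(\omega+D)u=iV\sigma^3u$ with $V=\pm N\mu$. Choose one that is nonzero and define $v_\pm=u_1\pm iu_2$. Then

$$\partial_xv_+=-i\omega v_++(W-V)v_-,\qquad\partial_xv_-=i\omega v_-+(W+V)v_+ .$$

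These functions are $O(x)$ at the center and decay exponentially at infinity. Integrating $\partial_x(v_+\bar v_-)$ gives

$$2i\,\mathrm{Re}\,\omega\int v_+\bar v_-\,dx=\int\big[(W+V)|v_+|^2+(W-V)|v_-|^2\big]dx>0,$$

so $\int v_+\bar v_-\,dx$ is purely imaginary. However, the equation for $v_+$ gives

$$2\,\mathrm{Re}\int v_+\bar v_-\,dx=\int\frac{\partial_x|v_+|^2-2\,\mathrm{Im}\,\omega\,|v_+|^2}{W-V}\,dx=-\int|v_+|^2\Big[\partial_x\frac1{W-V}+\frac{2\,\mathrm{Im}\,\omega}{W-V}\Big]dx<0 .$$

This is a contradiction. Thus *for $m=0$, Eq. (29) excludes growing modes of all frequencies and angular momenta.* For $m=0$, Eq. (9) coincides with the linearized equation of [4], so our growth and stability results apply to that model too.

For $m>0$ the weak coupling result is less complete. If $\mu\le m$, then $b\ge0$, and Eq. (24) has no mode with $\omega=i\lambda$ and $\lambda>0$. Such a mode would satisfy $\int(a|\eta|^2+b|\xi|^2)\,dx=0$. We have not excluded oscillatory growth driven by gradients of $\mu$, an effect found for constant gradients in [15].

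### C. Spinorized stars

By a spinorized star we mean a static, spherically symmetric, asymptotically flat solution of the full theory with $Z>0$ and no horizon. It is smooth away from the stellar surface, and the metric and spinor are continuous across that surface.

Our main result is that *for any $m\ge0$ and any GR star as in Sec. IV A, a spinorized star with the same central density exists in each of the following cases.*

*(i) $\beta>\beta_c$ is arbitrary and $\epsilon\le\epsilon_0$. The number $\epsilon_0>0$ depends only on $m$ and the GR star.*

*(ii) $\epsilon>0$ is arbitrary and $\beta$ is sufficiently large. As $\beta\to\infty$, these stars satisfy*

$$M\to e^{2\epsilon}M_0,\qquad r_s\to e^{2\epsilon}r_0 .\tag{30}$$

*(iii) $m=0$, $\beta>\beta_c$ is arbitrary, and the explicit inequality (B1) holds. Here we also assume $\tilde\rho\ge{\rm const}\times H^n$ with a positive constant and some $n<3$. This covers $\epsilon\le0.1$ for $H_c\le0.65$, and $\epsilon\le0.2$ for $H_c\le0.25$.*

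We prove (i) and (ii) here, and (iii) in Appendix B.

Introduce $s=\beta^{-1/3}$ and $y=sZ/Z_0$. Then

$$Z=\epsilon s^2y,\qquad\ln A=-\frac{\epsilon y}{\sqrt{s^2+y^2}},\qquad\mu=\frac{A^4\tilde\tau}{(s^2+y^2)^{3/2}} .\tag{31}$$

The fourth line of Eq. (20) becomes the equation for $\dot y/y$. The system is smooth in $\epsilon$, $s$ and $y$ whenever $(s,y)\ne(0,0)$. In particular it extends to $\epsilon=0$ and to $s=0$.

Let $y_c$ be the central value of $y$. Call $(\epsilon,s,y_c)$ *regular* if the solution reaches $H=0$ at a finite radius, with $w,N>0$ throughout and $\dot H<0$ at the surface. For $m>0$ we also require Eq. (21).

The regular parameters form an open set, on which $r_s$, $M$ and $\Theta$ are continuous. This follows from continuous dependence on parameters, which Appendix A establishes at the center. Near the surface we use $H$ as the independent variable, so that continuity of $\tilde\rho(H)$ suffices. A regular zero of $\Theta$ with $\epsilon,s,y_c>0$ is a spinorized star.

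When $\epsilon s=0$, the stresses (19) vanish and $A$ is constant. It equals $1$ for $\epsilon=0$ and $e^{-\epsilon}$ for $s=0$. The fluid and metric are then those of the GR star with all lengths and masses multiplied by $A^{-2}$. These parameters are regular. We determine the sign of $\Theta$ on this fixed background, with constants independent of $s$ and $y_c$.

*Large amplitude.* Choose $y_1$ so that $y\ge y_1$ implies $\mu r<1$ and $\mu\le\mu_1$ for some constant $\mu_1$. While $y\ge y_1$, we have $|\vartheta|<\pi/4$ as in (a). The term $-\sin2\vartheta/r$ then opposes $\vartheta$, so $|\vartheta|\le(\mu_1+m)\ell$. Therefore

$$\dot y/y\ge-4\vartheta^2/r-2m-\dot N/N$$

is bounded below, and $y\ge y_c/C$ for a constant $C$. If $y_c=y_+>Cy_1$, then $y$ never reaches $y_1$, and (a) gives $\Theta<0$.

*Small amplitude.* We always have $\dot y/y\le2(1-w)/r+2m$, so $y\le C'y_c$. By Eq. (31), $\mu$ is as large as we wish on a fixed shell if both $s$ and $y_c$ are small. By (b), there are $s_1>0$ and $0<y_-<y_+$ such that $\Theta>0$ for $y_c=y_-$ and $s\le s_1$.

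*Zero amplitude.* For $y_c=0$ and any $\epsilon$, the background is the GR star. Eq. (23) gives $\Theta>0$ for $0<s<s_c\equiv\beta_c^{-1/3}$.

To prove (i), take $s_1<s_c$ and consider the compact set of pairs

$$(s,y_c)\in\big([0,s_1]\times[y_-,y_+]\big)\cup\big([s_1,s_c]\times[0,y_+]\big).$$

All its points are regular at $\epsilon=0$. They remain regular for $\epsilon\le\epsilon_0$ with some $\epsilon_0>0$, and the signs of $\Theta$ found at $y_\pm$ persist. For every $s\in(0,s_c)$, $\Theta$ is then positive at the lower end of the $y_c$ interval and negative at the upper end. It has a zero in between.

To prove (ii), fix $\epsilon$ and start from $s=0$. The segment $[y_-,y_+]$ is regular, and $\Theta$ has opposite signs at its ends. Both facts persist for small $s>0$, which gives a zero. As $s\to0$, $M$ and $r_s$ converge uniformly on the segment to $A^{-2}M_0$ and $A^{-2}r_0$, with $A=e^{-\epsilon}$. This is Eq. (30).

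In the limit (30), the areal radius in the Jordan frame is $Ar_s\to e^\epsilon r_0$. For $\epsilon=0.2$, the mass increases by about 49% and this radius by about 22%.

Spinorized stars also connect to GR at the threshold. For any $\epsilon$, $\Theta$ changes sign at $\beta_c$ when $y_c=0$. By continuity, each small $y_c>0$ gives a star, at a coupling that tends to $\beta_c$ as $y_c\to0$.

## V. DISCUSSION

The singularity of the original spinorization theory has an algebraic origin. Within the class (3), one Dirac spinor with the usual kinetic term admits only a mass term that conserves its norm, so growth requires the kinetic matrix to degenerate. Two spinors admit the pairing term (6), which produces a tachyon without changing the kinetic term.

With this coupling, the main steps of the mechanism can be proved. GR stars become unstable above a critical coupling, Eq. (15) limits the growth, and regular stars with gravitating clouds exist. Eq. (30) realizes the order-of-unity deviations anticipated in [3], and shows that regular spinorization need not be a stealth process. The exterior conformal factor has no $1/r$ term, even for $m=0$, which distinguishes these stars from those of massless scalarization.

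Several questions remain. We have not shown that the instability settles to the static solutions, that those solutions are stable, or that the full nonlinear initial value problem is well posed. The coupling $\beta_c$ is the threshold for a static cloud and is sufficient for growth, but growth may begin earlier. For $m>0$, oscillatory modes at weak coupling need further study before the theory can be compared with observations.

Finally, the energy of a classical Dirac field is unbounded below, and our construction does not change this. It also relies on commuting spinors, so it does not describe quantized fermions.

## APPENDIX A: SUPPORTING FORMULAE FOR SPHERICALLY SYMMETRIC SPINORS

In the Cartesian tetrad used in [3,8],

$$i\sigma^\nu\nabla_\nu=\frac iN\partial_t-\mathcal D,\qquad i\bar\sigma^\nu\nabla_\nu=\frac iN\partial_t+\mathcal D,$$

$$\mathcal D=-i\sigma^r\Big(\partial_\ell+\frac wr+\frac{\dot N}{2N}-\frac{1+\vec\sigma\cdot\vec L}{r}\Big),\tag{A1}$$

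where $\vec L$ is the orbital angular momentum.

Let $\Omega$ be a spinor harmonic on which $1+\vec\sigma\cdot\vec L=j+\frac12$. The same operator equals $-(j+\frac12)$ on $\sigma^r\Omega$. On fields $(u_1+iu_2\sigma^r)\Omega/(r\sqrt N)$, the operator $N\mathcal D$ therefore acts as the matrix $D$ of Eq. (24).

The ansatz (17) has $\Psi_{R,L}^c=\Psi_{R,L}$, so $\xi=f/(r\sqrt N)$ and $\eta=ih\sigma^r/(r\sqrt N)$. Eq. (9) then gives Eq. (18).

Substitution in Eq. (5) gives

$$\mathcal L_\Psi=-Z\Big(\dot\vartheta+\frac{\sin2\vartheta}{r}+m\cos2\vartheta\Big),\tag{A2}$$

which equals $-\mu Z$ on shell. Vary $\int Nr^2\mathcal L_\Psi\,d\ell$ with respect to the lapse, the radial line element and the areal radius, holding $Z$ and $\vartheta$ fixed. This gives the three expressions in Eq. (19). Since $Z$ does not involve the metric, the fluid contributes $A^4\tilde\rho$ and $A^4\tilde p$.

The ansatz is invariant under a rotation combined with the corresponding $SU(2)$ transformation, so the stress-energy tensor is spherically symmetric. Its static radial energy flux vanishes by conservation and regularity at the center. The first two lines of Eq. (20) are the $tt$ and $rr$ Einstein equations, and the last line is hydrostatic equilibrium in the Jordan frame. The angular Einstein equation follows from the Bianchi identity.

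We treat the center as in [16]. With $X_1=\mathcal M/r^3$ and $X_2=\vartheta/r$, the equations take the form

$$r\frac{dX_1}{dr}+3X_1=4\pi(A^4\tilde\rho+\mu Z),\qquad r\frac{dX_2}{dr}+3X_2=\mu-m+r^2F_1,$$

$$\frac{dH}{dr}=rF_2,\qquad\frac{dy}{dr}=rF_3 .$$

The $F_i$ are smooth functions of $r^2$, the unknowns and the parameters. The bounded solution of $r\,dX/dr+3X=F$ is $X(r)=\int_0^1t^2F(tr)\,dt$.

The resulting integral equations define a contraction for small $r$, in a supremum norm that gives $H$ and $y$ a sufficiently large weight. This is because the only terms without a small factor depend on $H$ and $y$ alone. The solution is thus unique and continuous in the parameters. Repeating the argument for derivatives shows that it is smooth in $r^2$, so the metric and the spinor (17) are smooth at the center.

## APPENDIX B: EXPLICIT BOUNDS FOR MASSLESS SPINORS

We prove case (iii). Set $m=0$ and $z=Z/Z_0$, and define

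$$\delta=\frac{2\epsilon}{3\sqrt3},\qquad\kappa=\frac{2\delta}{1-\delta},\qquad c_0=1-2\delta(1+\kappa),\qquad\Gamma=3(1+\delta)e^{4\epsilon}-1 .$$

We assume $\delta\le1/4$, so that $\kappa<1$ and $c_0>0$, and

$$H_c<\frac{c_0}{\Gamma}\ln\Big(1+\frac1\kappa\Big).\tag{B1}$$

The right side decreases with $\epsilon$. It exceeds $0.65$ at $\epsilon=0.1$ and $0.25$ at $\epsilon=0.2$.

We first show that every central value $z_c\ge0$ is regular, working on the maximal interval where $w$, $H$ and $\tilde\tau$ are positive. The function $\alpha=\epsilon z(1+z^2)^{-3/2}$ lies in $[0,\delta]$, and

$$\mu Z=\alpha A^4\tilde\tau,\qquad\dot A/A=-\alpha\dot Z/Z .$$

Eq. (19) gives $\rho_\Psi+p_\parallel+2p_\perp=-\mu Z$. The static Einstein equations therefore imply

$$(r^2\dot N)^{\cdot}=4\pi r^2N\big[A^4(\tilde\rho+3\tilde p)-\mu Z\big]\ge4\pi\frac{1-\delta}{\delta}\,\mu I .$$

Eq. (18) gives $|(fh)^{\cdot}|\le\mu I$, and $p_\parallel=-2fh/(r^3N)$. Integrating from the center, we obtain $4\pi r|p_\parallel|\le\kappa\dot N/N$. The second line of Eq. (20) then yields

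$$\frac{\dot N}{N}\ge\frac{\mathcal M}{r^2(w+\kappa)} .$$

Since $2(w+\kappa)\le(1+\kappa)(1+w)$, we also have

$$\frac{\dot Z}{Z}\le\frac{2(1-w)}{r}=\frac{4\mathcal M}{r^2(1+w)}\le\frac{2(1+\kappa)\mathcal M}{r^2(w+\kappa)} .$$

Combining these two bounds gives

$$-\dot H\ge\frac{c_0\,\mathcal M}{r^2(w+\kappa)}>0 .\tag{B2}$$

Thus $\tilde\rho$ does not increase outward, and $\mathcal M\ge\frac{4\pi}{3}e^{-4\epsilon}r^3\tilde\rho$. It follows that

$$\dot w=\frac{\mathcal M}{r^2}-4\pi r(A^4\tilde\rho+\mu Z)\ge-\Gamma\frac{\mathcal M}{r^2}\ge\frac{\Gamma}{c_0}(w+\kappa)\dot H .$$

Integration gives $w+\kappa\ge(1+\kappa)e^{-\Gamma H_c/c_0}$. By Eq. (B1), $w$ has a positive lower bound independent of $z_c$.

The last line of Eq. (20) gives $0\le\ln(N/N_c)\le H_c+\epsilon$. The remaining variables stay bounded on bounded radial intervals, so the solution continues as long as $H>0$.

The radius is finite by a standard argument (compare [17]). We may take $1<n<3$. If $H>0$ for all $r$, integrating Eq. (B2) to infinity gives $H\ge{\rm const}\times\mathcal M/r$. This implies $H\ge{\rm const}/r$ at large $r$. Together with $\mathcal M\ge{\rm const}\times r^3H^n$, it also implies $H^{n-1}\le{\rm const}/r^2$. These two bounds are incompatible for $n<3$.

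Hence every $z_c\ge0$ is regular, and $\Theta(z_c)$ is continuous. Since $\Theta(0)>0$ for $\beta>\beta_c$, it remains to show that $\Theta<0$ for large $z_c$.

The integral $\int\tilde\rho\,d\ell$ has a bound $C$ independent of $z_c$. For $r\le r_0$ this follows from $\tilde\rho\le\tilde\rho_c$ and the lower bound on $w$. For $r\ge r_0$ it follows from $r\tilde\rho\le{\rm const}\times\mathcal M/r^2$ and Eq. (B2).

Let $J=\int_0^\ell\mu\,d\ell$. The $\vartheta$ equation implies $\vartheta\ge0$ and

$$\vartheta+\int_0^\ell\frac{\sin2\vartheta}{r}\,d\ell=J .$$

While $J\le\pi/4$, we therefore have $\vartheta\le\pi/4$, and hence $1-\cos2\vartheta\le\sin2\vartheta$. The equation for $Z$ then gives

$$z\ge z_c\,e^{-2J}N_c/N\ge z_*\equiv z_c\,e^{-\pi/2-H_c-\epsilon},$$

so that $J\le C\beta(1+z_*^2)^{-3/2}$. For large $z_c$ this is below $\pi/4$, and $J$ never reaches $\pi/4$. Thus $\vartheta(r_s)<\pi/4$ and $\Theta<0$. The intermediate value theorem now gives a spinorized star for every $\beta>\beta_c$.
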